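\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The structure of distal homeomorphisms on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact connected surface and $f:S\to S$ be a distal homeomorphism which is not minimal. We show that $S$ has an upper semi-continuous decomposition into continua of three kinds: circles on which a power of $f$ is an irrational rotation, continua on which a power of $f$ is the identity, and single points of adding machines. The quotient space is a local dendrite, and the existence of such a decomposition characterizes distality. This extends a theorem of Shi, Xu, and Yu, in which $S$ is an annulus and $f$ has no periodic points. It follows that a distal homeomorphism of $S$ has either exactly $\chi(S)$ periodic points or a nondegenerate continuum of them, and that every pointwise regularly recurrent homeomorphism of $S$ has finite order.
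\end{abstract}

\maketitle

\section{Introduction}

When all points of a dynamical system are recurrent in some strong sense, the topology of the phase space may leave little freedom to the dynamics. The model for results of this kind is the theorem of Montgomery \cite{M37} that, on a connected manifold, pointwise periodicity implies finite order. Weaver \cite{We72} obtained the same conclusion on an invariant continuum of an orientation preserving surface homeomorphism.
\medskip

Much is known in dimension two. Equicontinuous homeomorphisms were classified by Foland \cite{Fo65} on the disk and by Ritter \cite{R78} on the sphere and the annulus. Mason \cite{Ma73} and Yokoyama \cite{Yo12} studied surface homeomorphisms whose orbit closures form a continuous decomposition. Mason \cite{Ma75} also showed that an orientation preserving pointwise almost periodic homeomorphism of the sphere has two or infinitely many fixed points. Franks and Handel \cite{FH12} and Le Calvez and Tal \cite{LT18,LT22} described conservative zero entropy dynamics on the sphere by means of invariant open annuli. Le Calvez and Tal proved moreover that, in zero entropy, rotation numbers on the annulus exist and are continuous on the nonwandering set, and that a transitive set in the sphere is periodic, infinitely renormalizable, or of irrational type.
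\medskip

A homeomorphism $f$ of a compact metric space is \emph{distal} if $\inf_{n\in\Z}d(f^n(x),f^n(y))>0$ whenever $x\ne y$. Minimal distal systems are described by the structure theorem of Furstenberg \cite{Fu63}, and on manifolds by its refinement due to Rees \cite{Rees77}. These theorems do not say how the minimal sets of a nonminimal system fit together. Shi, Xu, and Yu \cite{SXY24} answered this question for distal homeomorphisms of the closed annulus which preserve the boundary components and have no periodic points: the annulus then decomposes continuously into nested invariant circles with a common irrational rotation number. In \cite{SXY24b} they showed that such a map need not be conjugate to a rotation.
\medskip

The absence of periodic points is a strong restriction. Every twist $(s,t)\mapsto(s+a(t),t)$ is distal, and further twists can be inserted in periodic disks, on any surface and infinitely often. Our purpose is to determine the structure of all nonminimal distal homeomorphisms of compact surfaces. We write $\Per(f)$ for the set of periodic points of $f$. A simple closed curve $C$ is an \emph{irrational circle} of $f$ if, for some $n\ge1$, we have $f^n(C)=C$ and $f^n|_C$ is conjugate to an irrational rotation.

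\begin{thm}\label{main}
Let $S$ be a compact connected surface, possibly nonorientable or with boundary, and let $f:S\to S$ be a homeomorphism which is not minimal. Then $f$ is distal if and only if $S$ has a partition $\mathcal D$ into continua, each of which is
\begin{enumerate}[\rm(I)]
\item an irrational circle, or
\item a component of $\Per(f)$ on which $f^n$ is the identity for some $n\ge1$, or
\item a single point whose orbit closure is an adding machine.
\end{enumerate}
In this case every member of $\mathcal D$ has a neighborhood base consisting of components of complements of finite unions of irrational circles. The decomposition $\mathcal D$ is upper semi-continuous. Its quotient space is a local dendrite (possibly a point), and is a dendrite if $S$ embeds in the sphere.
\end{thm}

The partition is determined by $f$. Its members cannot be described more narrowly, since arbitrary continua occur in (II) and arbitrary adding machines occur in (III); see Examples \ref{ex1} and \ref{ex2}.

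On the annulus we get the following statement. A continuum in the annulus is called \emph{essential} if it contains a boundary circle or separates the two boundary circles.

\begin{thm}\label{annulus}
Let $g$ be a distal homeomorphism of the closed annulus $A$ which preserves the orientation and the boundary components. Then there is a continuous map from $A$ onto a compact interval (possibly a point) whose fibers $A_t$ are $g$-invariant essential continua. For a fixed lift of $g$, all points of $A_t$ have the same rotation number $\rho(t)$, which is continuous in $t$, and the following hold.
\begin{enumerate}[\rm(1)]
\item If $\rho(t)$ is irrational, then $A_t$ is a circle on which $g$ is conjugate to a rotation.
\item If $\rho(t)=p/q$, then $A_t$ is the disjoint union of an essential continuum on which $g^q$ is the identity and at most countably many periodic open disks.
\end{enumerate}
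If $\Per(g)$ contains no essential continuum, then $\rho$ is an irrational constant and the $A_t$ form a continuous decomposition of $A$ into circles.
\end{thm}

The last assertion contains the main theorem of \cite{SXY24}, which is not used in our proof. The existence and continuity of the rotation number also follow from \cite{LT18,LT22}.

A point $x$ is \emph{regularly recurrent} if each of its neighborhoods contains $\{f^{kn}(x):k\ge0\}$ for some $n\ge 1$. The second part of the next corollary strengthens Montgomery's theorem for compact surfaces.

\begin{cor}\label{cor}
Let $f$ be a homeomorphism of a compact connected surface $S$.
\begin{enumerate}[\rm(1)]
\item If $f$ is distal, then either $f$ has exactly $\chi(S)$ periodic points, or some positive power of $f$ fixes a nondegenerate continuum pointwise.
\item If every point is regularly recurrent, then $f$ has finite order.
\end{enumerate}
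\end{cor}

Section 2 collects the tools, and Section 3 determines the minimal sets. In Section 4 we produce enough irrational circles to isolate each component of the set of remaining points. A power of $f$ is shown to be the identity on each periodic component in Section 5, and the other components are shown to be points in Section 6. Section 7 contains the proofs of the results above and the examples.

\section{Preliminaries}

We put $\T=\R/\Z$ and write $\Fr$ for the topological frontier. A set $X$ is \emph{invariant} if $f(X)=X$, and \emph{periodic} if $f^n(X)=X$ for some $n\ge1$. A \emph{dendrite} is a locally connected continuum containing no circle. A \emph{local dendrite} is a continuum in which every point has a neighborhood that is a dendrite. We use the boundary bumping theorem: every component of a proper closed subset $N$ of a continuum meets $\Fr N$ (see \cite{N92}).

\subsection{Limit periodic points and distal systems}

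We denote the orbit closure of $x$ by $M_x$, and call $x$ \emph{limit periodic} if $M_x$ is a periodic orbit or an adding machine. Equivalently, $M_x$ has arbitrarily fine \emph{cyclic partitions}, that is, partitions into compact sets $M_i$, $i\in\Z/n\Z$, with $f(M_i)=M_{i+1}$.

The limit periodic points and the irrational circles do not change when $f$ is replaced by a positive power. An irrational circle contains no limit periodic point. Two irrational circles are equal or disjoint, since both are minimal sets of a common power of $f$.

We need the following facts about compact metric systems.
\begin{enumerate}[(D1)]
\item A system is distal if and only if all its orbit closures are minimal and distal \cite{A88}. Powers of a distal homeomorphism are distal and have zero topological entropy \cite{Pa68}.
\item A factor map $M\to Z$ of minimal distal systems is open. If it is not injective, then it decomposes as $M\to Y\to Z$, where $Y\to Z$ is a nontrivial isometric extension. The fibers of $Y\to Z$ are homeomorphic to a homogeneous space $G/H$ of a compact metrizable group \cite{Fu63}.
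\item If $Y$ is a factor of a minimal distal system $M$, then $\dim Y\le\dim M$ \cite[\S6]{Rees77}.
\item A minimal distal system of dimension zero is a periodic orbit or an adding machine. A minimal distal system on a one-dimensional continuum is conjugate to a rotation of a compact abelian group (\cite{Bron79,Rees77}; see \cite[Section 2]{SXY24}).
\end{enumerate}

\subsection{Rotation numbers and linking numbers}

Let $f$ be a homeomorphism of a metric space $X$ and let $\theta:X\to\T$ be continuous. A \emph{displacement function} for $\theta$ is a continuous $\phi:X\to\R$ with $\theta\circ f-\theta=\phi \bmod 1$. Define $\phi_n$, $n\in\Z$, by $\phi_0=0$ and $\phi_{n+1}=\phi_n+\phi\circ f^n$. The \emph{rotation number} of $x$ is
$$\rho(x)=\lim_{|n|\to\infty}\phi_n(x)/n,$$
provided that this two-sided limit exists. If $X$ is connected, then $\phi$ is unique up to an integer. If $\theta$ is replaced by $\theta+u$ with $u:X\to\R$ continuous, then $\phi+u\circ f-u$ is a displacement function which gives the same rotation numbers on compact invariant sets.

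\begin{lem}\label{rational}
\begin{enumerate}[\rm(1)]
\item Let $Q$ be a compact invariant set having arbitrarily fine finite partitions into compact sets permuted by $f$. Then $\rho|_Q$ exists, is rational, and is locally constant. In particular, $\rho$ is rational at limit periodic points.
\item Let $C$ be a circle with $f^n(C)=C$, on which $f^n$ preserves the orientation and has Poincar\'e rotation number $\alpha$. Then $\rho|_C$ exists and is constant, and $n\rho\equiv\deg(\theta|_C)\,\alpha\pmod 1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\dim Q=0$, the map $\theta|_Q$ lifts to a continuous $\tilde\theta:Q\to\R$. The function $\psi=\phi-\tilde\theta\circ f+\tilde\theta$ is continuous and integer valued, so it is constant on the pieces of a fine partition. Thus $(\psi(f^k(x)))_{k\in\Z}$ is a periodic sequence of integers depending only on the piece containing $x$. Its mean is $\rho(x)$.

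(2) Lift $f^n|_C$ and $\theta|_C$ to maps $F,\tilde\theta:\R\to\R$. Then $\phi_n-\tilde\theta\circ F+\tilde\theta$ is an integer constant, and $\tilde\theta(s)-\deg(\theta|_C)s$ is bounded. The assertion follows.
\end{proof}

The proof of the first part of the next lemma is a familiar one in the theory of linear cocycles; compare \cite{Se75}.

\begin{lem}\label{darboux}
Let $K$ be a compact invariant set on which $\rho$ exists everywhere.
\begin{enumerate}[\rm(1)]
\item If $K$ is connected, then $\rho(K)$ is an interval. So if $\rho(K)$ is also countable, then $\rho|_K$ is constant.
\item If $\rho\equiv c$ on $K$ and $\epsilon>0$, then $K$ has a neighborhood $N$ such that $|\rho(x)-c|\le\epsilon$ whenever $\rho(x)$ exists and the orbit of $x$ lies in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to show that, for $c\notin\rho(K)$, the subsets $\{\rho<c\}$ and $\{\rho>c\}$ of $K$ are closed. The map $\theta$ plays no role here, so we may assume $c=0$ and treat only the first set. Suppose that $x_k\to x$ and $\rho(x_k)<0<\rho(x)$. Let $n_k$ maximize $\phi_n(x_k)$ over $n\ge0$. Since $\phi_n(x)\to+\infty$, these maxima tend to infinity, and so $n_k\to\infty$. We have $\phi_n(f^{n_k}(x_k))\le0$ for all $n\ge-n_k$. Hence a limit point $y$ of $f^{n_k}(x_k)$ satisfies $\phi_n(y)\le0$ for all $n\in\Z$. This forces $\rho(y)=0$, a contradiction.

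(2) By the ergodic theorem, $\phi$ has integral $c$ for every invariant probability measure on $K$. Hence $\phi_n/n\to c$ uniformly on $K$. Take $N=\{|\phi_n/n-c|<\epsilon\}$ for one large $n$.
\end{proof}

Now let $h$ be an orientation preserving homeomorphism of $\R^2$, with an isotopy $(h_t)$ from the identity to $h$. For $z\ne w$, let $\lambda(z,w)$ be the increment of $\frac1{2\pi}\arg(h_t(z)-h_t(w))$ along the isotopy. This is a displacement function for $h\times h$ and $\frac1{2\pi}\arg(z-w)$. The corresponding rotation number $\ell(z,w)=\ell(w,z)$ is the \emph{linking number}. Changing the isotopy adds an integer constant to $\lambda$, and every integer can be obtained. Passing to $h^m$ multiplies $\ell$ by $m$.

The following is a standard application of Le Calvez's transverse foliations.

\begin{lem}\label{link}
Let $p_0\in\Fix(h)$ and let $x\notin\Fix(h)$ be limit periodic. Then there is $p\in\Fix(h)$ such that $\ell(x,p)\ne0$ and either $p=p_0$ or $\ell(p_0,p)=0$.
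\end{lem}

\begin{proof}
Composing the isotopy with translations, we may assume that it fixes $p_0$. By \cite[Corollary 1.3]{BCL20} and \cite{LC05}, we can change the isotopy, keeping the homotopy classes of its trajectories in $\R^2\setminus\{p_0\}$ and hence keeping $\lambda$, so that the following holds. The isotopy fixes pointwise a closed set $F\ni p_0$, and $\R^2\setminus F$ carries an oriented foliation such that every trajectory in $\R^2\setminus F$ is homotopic there, relative to its endpoints, to a positively transverse path. Since $\ell$ vanishes on pairs of points of $F$, it is enough to find $p\in F$ with $\ell(x,p)\ne0$.

Take a cyclic partition $M_0\ni x,M_1,\dots,M_{n-1}$ of $M_x$, so fine that the convex hulls of all the sets $h_t(M_i)$ miss $F$. For $z\in M_0$, close the trajectory from $z$ to $h^n(z)$ by a segment. The resulting loops are freely homotopic to each other in $\R^2\setminus F$, so their winding number around $p\in F$ is $n\ell(x,p)$. The initial point of a transverse path from $x$ to $h(x)$ can be moved, within a flow box, to any point near $x$. Hence, if the partition is fine enough, these loops are homotopic to a positively transverse loop $\gamma$. We may assume that $\gamma$ has finitely many self-intersections, all of them simple crossings.

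Let $W$ be a component of $\R^2\setminus\gamma$ on which the absolute value of the winding number is maximal, and thus nonzero. Then $W$ is a bounded open disk lying on the same side of $\gamma$ along its whole frontier. So the leaves cross $\Fr W$ all inwards or all outwards. By the Poincar\'e--Bendixson theorem, $W$ meets $F$.
\end{proof}

\subsection{Prime ends and periodic points}

Let $S$ be a closed connected oriented surface and $F\subsetneq S$ a nondegenerate continuum. Each component $U$ of $S\setminus F$ has finitely many ends. Adding a circle of prime ends at each of them gives a compact surface $\hat U$ with interior $U$. A homeomorphism $f$ of $S$ preserving $U$ induces a homeomorphism $\hat f$ of $\hat U$. An arc in $U$ landing at a point $z\in F$ converges in $\hat U$ to a prime end, which determines $z$, and such prime ends are dense in $\partial\hat U$. Two arcs landing at $z$ give the same prime end if, for every small disk $\Delta$ around $z$, their tails lie in the same component of $\Delta\setminus F$. See \cite{Mat82,KLN15}.

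The next lemma is a local form of the theorem of Brown and Kister \cite{BrK84}, and we use their argument.

\begin{lem}\label{prime}
If $f$ preserves the orientation and fixes $F$ pointwise, then $f(U)=U$ and $\hat f$ is the identity on $\partial\hat U$, for every component $U$ of $S\setminus F$.
\end{lem}

\begin{proof}
Let $\gamma\subset U$ be an arc landing at $z\in F$, let $\Delta$ be a small open disk around $z$, and let $V$ be the component of $\Delta\setminus F$ containing the tail of $\gamma$. The map equal to $f$ on $V$ and to the identity on $\Delta\setminus V$ is continuous, and $z$ is the only preimage of $z$. Computing its local degree at $z$ by counting the preimages of a nearby point $w\notin F$, we get $1-1_V(w)+1_{f(V)}(w)$. This number does not depend on $w$. It is at most $1$ for $w\in V$ and at least $1$ for $w\in f(V)$, so it equals $1$. Thus $V$ and $f(V)$ coincide near $z$, and the tail of $f(\gamma)$ lies in $V$. Hence $f(U)=U$, and $\hat f$ fixes the prime end defined by $\gamma$.
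\end{proof}

We also use Brouwer's theorem, that an orientation preserving homeomorphism of the plane with a nonempty compact invariant set has a fixed point, and the following result.

\begin{thm}[Koropecki \cite{Ko10}]\label{koro}
Let $f$ be a homeomorphism of a closed connected orientable surface $S$ without wandering points, and let $X$ be an invariant continuum without periodic points. Then either $X=S=\T^2$, or $X$ is the intersection of a decreasing sequence of annuli.
\end{thm}

\section{Nonexistence of other minimal sets}

In Sections 3--6, $S$ is a closed connected oriented surface and $f:S\to S$ is an orientation preserving homeomorphism. We shall often assume:
\begin{equation}\tag{H}
f\text{ is distal and not minimal.}
\end{equation}
This assumption passes to the positive powers of $f$. Case 1 of the following proof goes as in \cite[Section 4]{SXY24}.

\begin{prop}\label{minimal}
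Under {\rm(H)}, every point of $S$ is limit periodic or lies on an irrational circle.
\end{prop}

\begin{proof}
Let $M$ be an orbit closure. It is minimal and $M\ne S$, so $M=\Fr M$ and $\dim M\le1$. By (D4), the space $Z$ of components of $M$ is a periodic orbit or an adding machine. So we may assume that $M\to Z$ is not injective. For compact $L\subsetneq S$, the duality $\check H^1(L)\cong H_1(S,S\setminus L)$, with integer coefficients, gives an exact sequence
\begin{equation}\label{duality}
H_1(S)\to\check H^1(L)\to\tilde H_0(S\setminus L)\to0 .
\end{equation}

{\bf Case 1.} $Z$ is finite. A component $K$ of $M$ is then a one-dimensional continuum which is minimal for a power of $f$. By (D4), this power is a rotation of a compact connected abelian group. The dual group is isomorphic to $\check H^1(K)$, and is torsion free of rank one. By \eqref{duality}, it is the direct sum of a finitely generated group and a free abelian group. So it is $\Z$, and $K$ is an irrational circle.
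\medskip

{\bf Case 2.} $Z$ is a Cantor set. We show that this is impossible. Take $M\to Y\to Z$ as in (D2). Each component $K$ of $M$ is mapped openly onto a fiber $G/H$ of $Y\to Z$. This fiber is a nondegenerate continuum, of dimension one by (D3). It is an inverse limit, with open projections, of closed connected manifolds of dimension at most one (see \cite{MZ55}). So there is an open map $K\to\T$. This map does not lift to $\R$, because a lift would be open and would attain a maximum. Hence the torsion free group $\check H^1(K)$ is nonzero. By \eqref{duality}, the union of any $m=1+\operatorname{rank}H_1(S)$ components of $M$ separates $S$.

Every component $V$ of $S\setminus M$ contains recurrent points, so $f^n(V)=V$ for some $n\ge1$. Since $M$ is a finite union of minimal sets of $f^n$, the set $\Fr V$ is open and closed in $M$. Note that a nonempty open and closed subset of $M$ contains infinitely many components of $M$.

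Fix such a $V$, and let $L\subset\Fr V$ be a union of $m$ components of $M$. Let $W$ be the component of $S\setminus L$ containing $V$, and let $W'$ be another one. Then $W'$ misses $\Fr V$, so $M\cap W'$ is at positive distance from $L$. Consequently some short arc in $W'\setminus M$ lands on $L$. Let $V'\subset W'$ be the component of $S\setminus M$ containing it. Then $\Fr V\cap\Fr V'$ is a nonempty open and closed subset of $M$ contained in $\overline W\cap\overline{W'}\subset L$. But $L$ has only $m$ components.
\end{proof}

\section{Existence of separating irrational circles}

We begin with a version of a construction of Birkhoff \cite{Bi20}. Recurrence makes the resulting continuum invariant in both directions of time.

\begin{lem}\label{birkhoff}
Let $h$ be a homeomorphism of a continuum $X$, let $B\subsetneq X$ be an invariant continuum, and let $N$ be a neighborhood of $B$ in $X$. If every point of $N\setminus B$ lies in a minimal set, then there is an invariant continuum $K$ with $B\subsetneq K\subset N$.
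\end{lem}

\begin{proof}
We may assume that $N$ is closed and $N\ne X$. Let $K_n$ be the component of $\bigcap_{i=0}^{2n}h^{-i}(N)$ containing $B$. By boundary bumping, $h^{i_n}(K_n)$ meets $\Fr N$ for some $0\le i_n\le2n$. Pass to a subsequence along which either always $i_n\le n$ or always $i_n\ge n$, and along which $h^{i_n}(K_n)$ converges in the Hausdorff metric to a continuum $L$. Then $L$ contains $B$ and meets $\Fr N$, and $h^i(L)\subset N$ for all $i\ge0$ or for all $i\le0$. In a minimal set every half orbit is dense, so $h^i(L)\subset N$ for all $i\in\Z$. Let $K$ be the closure of $\bigcup_{i\in\Z}h^i(L)$.
\end{proof}

\begin{prop}\label{parallel}
Assume {\rm(H)}. Let $A\cong\T\times[0,1]$ be an annulus in $S$ such that $C=\T\times\{0\}$ is an irrational circle. Then $\Int A$ contains an irrational circle homotopic to $C$ in $A$.
\end{prop}

\begin{proof}
Passing to a power, we may assume that $f|_C$ is conjugate to an irrational rotation. Then $f$ preserves each side of $C$. Cut $S$ along $C$ and apply Lemma \ref{birkhoff} to the piece containing $A$. We get an invariant continuum $K\supsetneq C$ in an annulus $A'=\T\times[0,\epsilon]$, with $\epsilon<1$ so small that $f(A')\subset A$. The first coordinate has a displacement function on $A'$. By Proposition \ref{minimal} and Lemma \ref{rational}, $\rho$ exists on $K$ and is irrational on $C$. If the required circle did not exist, then $\rho$ would be rational on $K\setminus C$, by the same lemma. This contradicts Lemma \ref{darboux}(1).
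\end{proof}

Thus every irrational circle lies in the interior of arbitrarily thin annuli bounded by irrational circles.

Let $R$ be the set of limit periodic points. Under (H), it is the complement of the union of all irrational circles. A \emph{circle system} is an invariant set $\Gamma$ which is a finite, possibly empty, union of irrational circles. For a component $X$ of $R$, let $V_\Gamma(X)$ be the component of $S\setminus\Gamma$ containing $X$.

\begin{prop}\label{base}
Assume {\rm(H)} and let $X$ be a component of $R$. Then $X=\bigcap_\Gamma\overline{V_\Gamma(X)}$. In particular, $X$ is a continuum and the sets $V_\Gamma(X)$ form a neighborhood base of $X$.
\end{prop}

\begin{proof}
The circle systems are directed by inclusion, so the intersection is a continuum $X'\supset X$. Fix $x\in X$. An irrational circle $C$ lies in the interior of an annulus which misses $x$ and is bounded by irrational circles. If $\Gamma$ contains the boundary of this annulus, then $\overline{V_\Gamma(X)}$ misses $C$. Hence $X'\subset R$, and so $X'=X$.
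\end{proof}

\section{Periodicity on invariant continua of limit periodic points}

The following planar lemma is the key step.

\begin{lem}\label{collar}
Let $h$ be an orientation preserving homeomorphism of $\R^2$ which preserves the unit circle $B$. Let $K$ be an invariant continuum with $B\subsetneq K\subset\{|z|\ge1\}$, and suppose that every point of $K\setminus B$ is limit periodic. Then the rotation number of $h|_B$ is rational. If it is zero, then $K\setminus B\subset\Fix(h)$.
\end{lem}

\begin{proof}
Redefine $h$ in the unit disk by $h(rz)=rh(z)$ for $z\in B$ and $0\le r\le1$. If $p\notin K$ is a fixed point, then by Lemma \ref{rational} the function $\ell(\cdot,p)$ is constant on $B$ and rational on $K\setminus B$. So Lemma \ref{darboux}(1) gives:
\begin{equation}\label{const}
\ell(\cdot,p)\text{ is a rational constant on $K$ for every }p\in\Fix(h)\setminus K.
\end{equation}
For $p=0$ this constant is, modulo $1$, the rotation number of $h|_B$. This proves the first assertion.

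Suppose that the rotation number is zero, and choose the isotopy so that $\ell(\cdot,0)=0$ on $K$. Assume that some $x\in K\setminus B$ is not fixed. By Lemma \ref{link} there is a fixed point $p\ne0$ with $\ell(x,p)\ne0=\ell(0,p)$.

If $|w|\le1<|z|$, then the vectors $z-w$ and $z$ form an acute angle. On the connected set of such pairs, $\lambda(z,w)-\lambda(z,0)$ differs from the coboundary of this bounded angle function by an integer, which is zero as one sees at $w=0$. Thus $\ell(z,w)=\ell(z,0)$ whenever the latter exists. Taking $z=x$ we see that $|p|>1$. Taking $z=p$ we then see that $\ell(\cdot,p)=0$ on $B$. Since $\ell(x,p)\ne0$, it follows from \eqref{const} that $p\in K\setminus B$.

Take a small closed round disk centered at $p$ which misses $B$ and $x$. By Lemma \ref{birkhoff}, it contains an invariant continuum $H$ with $\{p\}\subsetneq H\subset K$. Let $U$ be the unbounded component of $\R^2\setminus H$; it is invariant and contains $B$ and $x$. Add to $U$ its circle $B'$ of prime ends at $H$, and put $\hat K=(K\cap U)\cup B'$. This set is compact and invariant. It is connected, since an open and closed subset missing $B'$ would be open and closed in $K$.

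Choose an angular coordinate on the annulus $U\cup B'$ which is homotopic on $U$ to $\frac1{2\pi}\arg(z-p)$. It has a displacement function whose rotation number $\rho$ agrees with $\ell(\cdot,p)$ on compact invariant subsets of $U$. The orbit closure of a point of $\hat K\setminus(B\cup B')$ is minimal and so misses $H$. Hence such a point is still limit periodic in $\hat K$. By Lemma \ref{rational}, $\rho$ exists on $\hat K$ and takes countably many values, so it is constant by Lemma \ref{darboux}(1). But $\rho=0$ on $B$ and $\rho(x)\ne0$.
\end{proof}

The next proposition, which should be compared with Weaver's theorem \cite{We72}, does not assume (H).

\begin{prop}\label{weaver}
Let $X\subset S$ be an invariant continuum of limit periodic points.
\begin{enumerate}[\rm(1)]
\item If $f$ fixes pointwise a nondegenerate subcontinuum of $X$, then $f|_X$ is the identity.
\item If $X$ contains a periodic point, then $f^n|_X$ is the identity for some $n\ge1$.
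\end{enumerate}
\end{prop}

\begin{proof}
Both parts rest on the following claim.
\medskip

\noindent{\bf Claim.} Let $F\subsetneq X$ be a nondegenerate invariant continuum. Then there are $n\ge1$ and a continuum $F'$ with $F\subsetneq F'\subset X$ and $F'\setminus F\subset\Fix(f^n)$. If $F\subset\Fix(f)$, we can take $n=1$.
\medskip

Let $U$ be a component of $S\setminus F$ meeting $X$. It contains a recurrent point, so some power $g$ of $f$ preserves $U$ and each of its ends. Consider the compact invariant set $\hat X=(X\cap U)\cup\partial\hat U$. As in the preceding proof, the points of $X\cap U$ are limit periodic for $\hat g$, and no nonempty open and closed subset of $\hat X$ misses $\partial\hat U$. So some component of $\hat X$ meets $U$ and contains a circle $B$ of $\partial\hat U$. This component is $\hat g$-invariant.

Identify a collar of $B$ in $\hat U$ with $\{1\le|z|<2\}$. Let $N=\{1\le|z|\le1+\epsilon\}$ be so thin that $\hat g(N)$ lies in this collar. By the Schoenflies theorem, $\hat g|_N$ extends to an orientation preserving homeomorphism $h$ of $\R^2$. By Lemma \ref{birkhoff}, there is an invariant continuum $K$ with $B\subsetneq K\subset N\cap\hat X$. Lemma \ref{collar}, applied to $h$ and then to a power of $h$, shows that a power of $g$ fixes $K\setminus B$ pointwise. If $F\subset\Fix(f)$, then by Lemma \ref{prime} we can take $g=f$ and the rotation number on $B$ is zero, so no power is needed. The set $F'=F\cup(K\setminus B)$ is closed in $S$. It is connected, since an open and closed subset missing $F$ would be open and closed in $K$. This proves the claim.
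\medskip

For (1), let $F$ be a nondegenerate component of $X\cap\Fix(f)$. By the claim, $F=X$.

For (2), we may assume that $X$ is nondegenerate and, passing to a power, that it contains a fixed point. Lemma \ref{birkhoff} gives a nondegenerate invariant continuum $F\subsetneq X$ through this point. Take $F'$ and $n$ from the claim. By boundary bumping, $F'\setminus F$ contains a nondegenerate continuum. Now apply (1) to $f^n$.
\end{proof}

\begin{prop}\label{periodic}
Assume {\rm(H)}. If $X$ is a periodic component of $R$, then $f^n|_X$ is the identity for some $n\ge1$.
\end{prop}

\begin{proof}
We may assume $f(X)=X$. By Proposition \ref{weaver}, it suffices to find a periodic point in $X$. Suppose there is none. By Theorem \ref{koro}, $X$ is not the sphere and $S\setminus X$ has at most two components. So $S\setminus X$ has finitely many ends, and we may assume that $f$ fixes each of them.

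Let $E\cong\T\times(0,1]$ be a collar of one of these ends. By Proposition \ref{base}, some $\overline{V_\Gamma(X)}$ misses $\T\times\{1\}$. The finitely many circles of $\Fr V_\Gamma(X)$ that lie in $E$ separate $\T\times\{1\}$ from the end, so one of them is not contractible in $E$. Thus the end has arbitrarily small collars $E'$ bounded by irrational circles. For small $E'$, the collars $E'$ and $f(E')$ are equal or strictly nested. Since their boundary circles are periodic, they are equal.

Adding such collars to $X$, we obtain invariant compact connected subsurfaces $P_1\supset P_2\supset\cdots$ which contain $X$ in their interiors and have intersection $X$, the inclusions being homotopy equivalences. If $X=S$, we take $P_k=S$. The universal cover of $\Int P_1$ is a plane, and so is the preimage $\tilde P_k$ of each $\Int P_k$.

Fix $x\in X$ and a Riemannian metric. Choose $0<\delta<\epsilon$ such that, for $z\in M_x$, the ball $B(z,\epsilon)$ is a convex disk in $\Int P_1$ and $f(B(z,\delta))\subset B(f(z),\epsilon)$. Take a cyclic partition $M_0,\dots,M_{n-1}$ of $M_x$ with mesh less than $\delta$. By a lift of $M_i$ we mean its image under a section of the cover over $B(z,\epsilon)$, where $z\in M_i$; this notion does not depend on $z$. A lift of $f$ maps lifts of $M_i$ onto lifts of $M_{i+1}$. So some lift $G$ of $f^n$ preserves a lift of $M_0$, which is a compact subset of every $\tilde P_k$. By Brouwer's theorem, $G$ has a fixed point in every $\tilde P_k$. Hence $f^n$ has a fixed point in every $P_k$, and therefore in $X$, a contradiction.
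\end{proof}

\section{Nonexistence of a nondegenerate nonperiodic component}

We shall use a consequence of the known structure of zero entropy periodic orbits in the disk; compare \cite{GST89}.

\begin{lem}\label{braid}
Let $g$ be an orientation preserving homeomorphism of $\R^2$ with zero entropy on an invariant closed disk $D$. Let $\Delta\subset\Int D$ be a closed disk such that $g^q(\Delta)=\Delta$ and $\Delta,\dots,g^{q-1}(\Delta)$ are pairwise disjoint, where $q\ge2$. Then $\ell(z,w)$ exists and is not an integer for all $z\in\Delta$ and $w\in g(\Delta)$.
\end{lem}

\begin{proof}
Let $\Delta_1,\Delta_2$ be any disjoint closed disks invariant under $g^q$. On $\Delta_1\times\Delta_2$ the function $\frac1{2\pi}\arg(z-w)$ has a real lift, so $\lambda_q$ is a coboundary plus an integer constant $k$. Thus $\ell\equiv k/q$ there. Modulo $1$, this number is unchanged by orientation preserving conjugacies, and by isotopies of $g$ during which $\Delta_1$ and $\Delta_2$ remain invariant under the $q$-th power.

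Apply the Nielsen--Thurston classification \cite{FLP79} to $D\setminus\bigcup_i\Int g^i(\Delta)$. After an isotopy, $g$ preserves the piece $\Sigma$ adjacent to $\partial D$. This piece is a disk with at least two holes, each containing some of the $g^i(\Delta)$. So the holes are permuted cyclically, and $\Delta$ and $g(\Delta)$ lie in distinct closed holes $\Delta_1$ and $\Delta_2$. A pseudo-Anosov piece would force the original map to have positive entropy. So, after a further isotopy, $g|_\Sigma$ has finite order.

The linking number of $\Delta_1$ and $\Delta_2$ modulo $1$ depends only on $g|_\Sigma$. Coning over the holes, we may therefore assume that $g|_D$ has finite order. By Ker\'ekj\'art\'o's theorem \cite{CK94}, it is conjugate to a rotation by some angle $2\pi\beta$, and $\beta\notin\Z$ since $\Delta_1\ne\Delta_2$. For this rotation all linking numbers equal $\beta$ modulo $1$.
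\end{proof}

\begin{prop}\label{point}
Assume {\rm(H)}. A component $X$ of $R$ which is not periodic is a single point.
\end{prop}

\begin{proof}
By Proposition \ref{base}, there are circle systems $\Gamma_0\subset\Gamma_1\subset\cdots$ such that the sets $V_j=V_{\Gamma_j}(X)$ form a neighborhood base of $X$ and $\overline{V_1}\subset V_0$. The iterates of $X$ are pairwise disjoint compact sets, so the period of $V_j$ tends to infinity. We may thus assume that $V_0\ne S$ and that the period of $V_0$ exceeds the genus of $S$. Then $V_0$ has genus zero.

Cut $S$ along $\Gamma_0$ and keep the compact piece with interior $V_0$. A power $h$ of $f$ preserves this piece and each of its boundary circles. Cap off all these circles but one by disks, on which $h$ is extended by coning. By (D1), we get a distal homeomorphism of a closed disk $D$, and it has zero entropy. We regard $D$ as the unit disk and extend $h$ radially to $\R^2$.

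For $j\ge1$, let $D_j\supset X$ be the closed disk bounded by the outer frontier circle of $V_j$. It is periodic and bounded by an irrational circle, so any two of its iterates are equal or disjoint. If $h^m(D_j)=D_j$, then $h^m(V_j)=V_j$. Hence, for each $m\ge1$,
\begin{equation}\label{free}
h^m(D_j)\cap D_j=\emptyset\quad\text{for all large }j.
\end{equation}

Suppose that $X$ contains two points $x\ne y$. The union of their $h$-orbit closures has arbitrarily fine finite partitions into compact sets permuted by $h$. Fix one that separates $x$ from $y$, and let $Q$ be the union of all products of two distinct pieces. Lemma \ref{rational}(1) applies to $Q$ and $h\times h$, so $\ell$ is rational and locally constant on $Q$. Since $y$ is regularly recurrent, there is $m_0\ge1$ such that $\ell(x,h^m(y))=\ell(x,y)$ for all multiples $m$ of $m_0$. Choose such an $m\ge1$ with $m\ell(x,y)\in\Z$. Then, for $g=h^m$, the linking number of $x\in D_j$ and $g(y)\in g(D_j)$ is an integer. In view of \eqref{free}, this contradicts Lemma \ref{braid}.
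\end{proof}

\section{A decomposition of the surface}

\begin{proof}[Proof of Theorem \ref{main}]
If the partition exists, then every orbit closure is minimal and equicontinuous, so $f$ is distal by (D1). Conversely, let $f$ be distal and not minimal.
\medskip

\noindent{\bf Claim A.} The partition and the neighborhood bases exist if $S$ is closed and oriented and $f$ preserves the orientation.
\medskip

Let $\mathcal D$ consist of the irrational circles and the components of $R$. By Propositions \ref{minimal} and \ref{base}, it is a partition into continua. A periodic component of $R$ is of type (II), by Proposition \ref{periodic} and the inclusion $\Per(f)\subset R$. The other components are of type (III), by Proposition \ref{point}. The neighborhoods are given by Propositions \ref{parallel} and \ref{base}.
\medskip

\noindent{\bf Claim B.} The partition and the neighborhood bases exist in general.
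\medskip

Pass to the orientation cover if $S$ is nonorientable, and then to the double if there is a boundary. This gives a closed orientable surface $S^*$, a finite group $G$ with an open quotient map $\sigma:S^*\to S^*/G=S$, and a nonminimal lift $f^*$ of $f$ commuting with $G$. Both steps preserve distality: the first because the two points of a fiber are uniformly apart, and the second by (D1). Claim A for $(f^*)^2$ gives a partition $\mathcal D^*$ for $f^*$, which is $G$-invariant. So the images of its members form a partition $\mathcal D$ of $S$.

Let $X=\sigma(X^*)\in\mathcal D$. If $X^*$ is of type (I), then its stabilizer in $G$ commutes with an irrational rotation of $X^*$ and so acts by rotations. Hence $X$ is an irrational circle. If $X^*$ is of type (III), then so is $X$, because an infinite factor of an adding machine is an adding machine.

For any type, the image of a basic neighborhood of $X^*$ is an open neighborhood of $X$ whose frontier lies in a finite union $\Gamma$ of irrational circles other than $X$. It contains the component of $S\setminus\Gamma$ containing $X$. This gives the neighborhood bases. In particular, every connected set properly containing $X$ meets an irrational circle. So if $X^*$ is of type (II), then $X$ is a component of $\Per(f)$, and is of type (II).
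\medskip

\noindent{\bf Claim C.} $\mathcal D$ is upper semi-continuous, and its quotient space $T$ is as asserted.
\medskip

The basic neighborhoods are unions of members of $\mathcal D$, so $\mathcal D$ is upper semi-continuous. Thus $T$ is a locally connected continuum. Its points have small neighborhoods with finite frontier, so $\dim T\le1$. The quotient map has connected fibers, so $\check H^1(T)$ embeds in $H^1(S)$.

Suppose that $T$ contains circles $J_1,\dots,J_m$ with $\diam J_i>\sum_{j>i}\diam J_j$ for all $i$. Then $J_i\not\subset\bigcup_{j>i}J_j$. So there is a map $\bigcup_{j\ge i}J_j\to\T$ which has degree one on $J_i$ and is constant on the later circles. It extends to $T$, because $\dim T\le1$. These $m$ maps are independent in $\check H^1(T)$, and so $m\le\operatorname{rank}H^1(S)$. Hence $T$ does not contain arbitrarily small circles, and it is a local dendrite.

Any two members of $\mathcal D$ are separated by finitely many irrational circles. An irrational circle meeting $\partial S$ is a boundary circle, so we can take them in the interior. If $S$ embeds in the sphere, one of these circles already separates the two members. Then any two points of $T$ are separated by a third, and $T$ is a dendrite \cite[Theorem 10.2]{N92}.
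\end{proof}

\begin{proof}[Proof of Theorem \ref{annulus}]
The map $g$ is not minimal, so Theorem \ref{main} gives a quotient map $\kappa:A\to T$ onto a dendrite. By Poincar\'e's classification and (D1), each boundary circle is an irrational circle or is pointwise periodic. So the boundary circles are mapped to points. Let $J\subset T$ be the arc, possibly degenerate, joining these points. The homeomorphism induced on $T$ is pointwise recurrent and fixes the endpoints of $J$, so it fixes $J$ pointwise. Let $r:T\to J$ be the first point retraction, which is continuous and has connected fibers \cite[Chapter X]{N92}. For $t\in J$ put
$$X_t=\kappa^{-1}(t),\qquad A_t=(r\circ\kappa)^{-1}(t).$$
These are invariant essential continua, and every essential irrational circle is one of the $X_t$. The set $A_t\setminus X_t$ is the union of the components of $A\setminus X_t$ missing $\partial A$. These are open disks since $X_t$ is connected, and they are periodic by recurrence.

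By Lemma \ref{rational}, the rotation number exists at every point, and it is irrational exactly on the essential irrational circles. If $X_t$ is such a circle, then $A_t=X_t$. Otherwise $X_t$ is of type (II), and the rotation number is rational on $A_t$, hence constant by Lemma \ref{darboux}(1). The continuity of $\rho(t)$ follows from Lemma \ref{darboux}(2).

Suppose $\rho(t)=p/q$. We show that $g^q$ is the identity on $X_t$. Extend $g$ to the sphere by coning. By Proposition \ref{weaver}(1), it suffices to find a nondegenerate continuum in $X_t\cap\Fix(g^q)$. If $X_t$ contains the upper boundary circle, this circle will do. Otherwise let $U$ be the component of $A\setminus X_t$ containing it, and let $B$ be the circle of prime ends of $U$ at $X_t$. As $s$ tends to $t$ from above, the sets $A_s\subset U$ enter every neighborhood of $B$. So $\hat g|_B$ has rotation number $p/q$, by Lemma \ref{darboux}(2) and the continuity of $\rho$. It has finite order by Lemma \ref{prime}, and hence $\hat g^q|_B$ is the identity. Thus $g^q$ fixes all points of $X_t$ accessible from $U$. These are dense in the nondegenerate continuum $\Fr U$.

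Finally, if $\Per(g)$ contains no essential continuum, then every $A_t$ is an irrational circle. The continuous function $\rho$ takes only irrational values, so it is constant. Any Hausdorff limit of $A_s$ as $s\to t$ is a nonempty closed invariant subset of the minimal set $A_t$, and so equals $A_t$. Hence the decomposition is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) If $f$ is minimal, it has no periodic points, and $\chi(S)=0$ by Fuller's theorem \cite{Ful53}. So suppose that $f$ is not minimal and that all members of type (II) are points.

First let $S$ be closed and orientable. An annulus bounded by two irrational circles is periodic, so by Theorem \ref{annulus} it is filled by essential irrational circles. A one-point member $\{x\}$ of $\mathcal D$ lies in the interior of arbitrarily small disks bounded by irrational circles. If $D$ is such a disk, it follows that $D\setminus\{x\}$ is filled by irrational circles surrounding $x$. Since $D$ is periodic, so is $x$. Cover $S$ by the interiors of finitely many of these annuli and disks. Their boundaries cut $S$ into annuli without periodic points and disks with one periodic point each. So there are $\chi(S)$ periodic points.

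In general, $f$ has no periodic point on $\partial S$, since otherwise a boundary circle would be pointwise periodic. With the notation of Claim B, we get
$$|G|\cdot\#\Per(f)=\#\Per(f^*)=\chi(S^*)=|G|\cdot\chi(S).$$

(2) Every orbit closure is a minimal set of regularly recurrent points. By Block and Keesling \cite{BK04}, such a set is a periodic orbit or an adding machine. So $f$ is distal, is not minimal, and has no irrational circles. By the description of the neighborhood bases in Theorem \ref{main}, $\mathcal D=\{S\}$, and $S$ is of type (II).
\end{proof}

We close by showing that the descriptions (II) and (III) are sharp.

\begin{exa}\label{ex1}
Let $X$ be any nondegenerate continuum in a closed orientable surface $S$. Choose disjoint collars $\T\times(0,1]$ for all ends of all components of $S\setminus X$. On each collar put $f(s,t)=(s+a(t),t)$. Here $a$ is continuous, is positive on $(0,1)$, tends to $0$ at both endpoints, and is so small that $d(f(z),z)\le d(z,X)$. Let $f$ be the identity elsewhere. Then $f$ is a homeomorphism, and it is distal by (D1). Irrational circles accumulate on every end, so $X$ is a component of $\Per(f)$.
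\end{exa}

\begin{exa}\label{ex2}
Given integers $m_k\ge2$, put $q_k=m_1\cdots m_k$ and $q_0=1$. We use the familiar construction by nested disks; compare \cite{BF76}. Let $f_0$ be the identity and $D_0$ a closed disk in the interior of $S$. Suppose that $D_k$ has $q_k$ pairwise disjoint iterates under $f_k$ and that $f_k^{q_k}$ is the identity on $D_k$. Put $f_{k+1}=f_k\circ\tau_k$, where $\tau_k$ is supported in $D_k$, rotates each concentric circle, and rotates a smaller concentric disk rigidly by $2\pi/m_{k+1}$. In the latter disk choose an off-center disk $D_{k+1}$ whose $q_{k+1}$ iterates under $f_{k+1}$ are disjoint and have diameter less than $2^{-k}$. The maps $f_k$ converge to a homeomorphism $f$. The intersection of the orbits of the $D_k$ is the adding machine $\varprojlim\Z/q_k\Z$, and every other point is periodic or lies on an irrational circle. So $f$ is distal.
\end{exa}

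\end{document}
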